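\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\kb}{\overline{k}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[The inscribed radius in convex ancient MCF]{The exact inscribed radius in convex ancient mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the inscribed radius at every point of every convex ancient mean curvature flow. If the flow is entire, and in particular if it is uniformly $(n-1)$-convex, then the inscribed radius equals the reciprocal of the largest principal curvature. This replaces the lower bound $H^{-1}$ of Bourni, Langford and Lynch by an identity, and gives the optimal form of Brendle's inscribed radius estimate. If the flow sweeps out a slab, then the inscribed balls are centred on the midplane, and we obtain a sharp substitute for noncollapsing, with equality only for the Grim Reaper and the Angenent oval (times a Euclidean factor).
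\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The regions of large curvature in a mean convex mean curvature flow are modelled on ancient solutions with nonnegative second fundamental form. Much of what is known about these models rests on lower bounds for the \emph{inscribed radius}. At a point $p$ of a smooth hypersurface $M=\partial\Omega\subset\R^{n+1}$ with outward normal $\nu$, this is the radius of the largest ball in $\Omega$ tangent to $M$ at $p$. We call that ball the \emph{inscribed ball} at $p$. Its curvature is
\[
\kb(p)\doteqdot\sup_{p'\in M\setminus\{p\}}\frac{2\ip{p-p'}{\nu(p)}}{|p-p'|^2}\,.
\]
If $\lambda_1\le\dots\le\lambda_n$ are the principal curvatures, then $\kb\ge\lambda_n$ always holds. Noncollapsing estimates bound $\kb$ from above. White \cite{Wh}, Sheng--Wang \cite{SW} and Andrews \cite{An12} proved that $\kb\le CH$ on compact embedded mean convex flows, and Brendle \cite{Br} showed that $C$ may be taken arbitrarily close to $1$ where $H$ is large.

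Bourni, Langford and Lynch \cite{BLL} studied this question for convex ancient flows. Their main theorem states that $\kb\le H$ if the flow is uniformly $(n-1)$-convex, meaning that $\lambda_1+\dots+\lambda_{n-1}\ge\beta H$ for some $\beta>0$. They showed that the same bound holds whenever the flow is \emph{entire}, that is, $\cup_{t}\,\Omega_t=\R^{n+1}$, and that it fails for all other nonflat flows, each of which sweeps out a slab.

A gap remains between the bounds $\lambda_n\le\kb\le H$. We close it, and we also allow the pinching to decay.

\begin{theorem}\label{thm:main}
Let $\{\partial\Omega_t\}_{t\in(-\infty,0]}$ be a convex ancient mean curvature flow in $\R^{n+1}$, $n\ge2$, with $H>0$. Suppose that it is uniformly $(n-1)$-convex or, more generally, that
\begin{equation}\label{eq:pinching}
\limsup_{t\to-\infty}\;|t|\inf_{\partial\Omega_t}\frac{\lambda_{n-1}}{H}=\infty\,.
\end{equation}
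Then the inscribed radius of $\Omega_t$ is equal to $\lambda_n^{-1}$ at every point of $\partial\Omega_t$.
\end{theorem}

Thus every ball which fits inside $\Omega_t$ to second order at a boundary point fits inside it globally. We deduce Theorem \ref{thm:main} from two results which together give the inscribed radius of every convex ancient flow.

\begin{theorem}[Inscribed balls of entire flows]\label{thm:entire}
For a convex ancient mean curvature flow $\{\partial\Omega_t\}_{t\in(-\infty,0]}$ in $\R^{n+1}$ with $H>0$, the following conditions are equivalent.
\begin{enumerate}
\item The flow is entire.
\item $\kb=\lambda_n$ at every point.
\item $\kb=\lambda_n$ on a nonempty open subset of some timeslice.
\end{enumerate}
When they hold, there are an integer $m\ge1$ and an affine subspace of dimension $n-m$ which contains the centres of all inscribed balls at all times, and $\lambda_n$ has multiplicity at least $m$.
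\end{theorem}

In the remaining case we write $p=(x,y)\in\R^n\times\R$ and $\nu=(\nu_x,\nu_y)$, and normalise the slab by a rigid motion and a parabolic rescaling.

\begin{theorem}[Inscribed balls of non-entire flows]\label{thm:slab}
Let $\{\partial\Omega_t\}_{t\in(-\infty,0]}$ be a convex ancient mean curvature flow with $H>0$ which sweeps out $\{|y|<\pi/2\}$. Every inscribed ball is centred on $\{y=0\}$. At points with $y=0$ we have $\kb=\lambda_n$, and at all other points
\begin{equation}\label{eq:slab}
\lambda_n<\kb=\frac{\nu_y}{y}\le\frac{\tan y}{y}\,H\,.
\end{equation}
The last inequality is an equality at some point if and only if the flow is the product of $\R^{n-1}$ with the Grim Reaper or the Angenent oval.
\end{theorem}

In particular, the bound $\kb\le H$ extends to all convex ancient flows once a single correction term is added.

\begin{corollary}\label{cor:width}
Let $W\in(0,\infty]$ be the width of the region swept out by a convex ancient mean curvature flow with $H>0$. Then $\kb\le H+2/W$. The constant $2$ cannot be lowered for any flow with $W<\infty$.
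\end{corollary}

\subsection{Singularities}
Theorem \ref{thm:entire} allows us to replace $H$ by $\lambda_n$ in Brendle's estimate. Since $\kb\ge\lambda_n$, the resulting bound is asymptotically exact along \emph{every} sequence of points of large curvature.

\begin{corollary}[Optimal inscribed radius estimate]\label{cor:singularities}
Let $\{\partial\Omega_t\}_{t\in[0,T)}$ be a compact embedded mean curvature flow in $\R^{n+1}$ with $H>0$. For every $\ve>0$ there is a constant $C$ such that
\[
\lambda_n\le\kb\le(1+\ve)\lambda_n\qquad\text{wherever }H\ge C\,.
\]
\end{corollary}

The identity also holds for singularity models of flows with self-intersections.

\begin{corollary}\label{cor:immersed}
Every proper, nonflat, smooth blow-up limit of a compact, immersed, uniformly $(n-1)$-convex mean curvature flow satisfies $\kb=\lambda_n$.
\end{corollary}

\subsection{Remarks on related work}
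The bound $\kb\le H$ for noncollapsed ancient flows is due to Haslhofer and Kleiner \cite{HK2}. Langford \cite{La} improved the constant to $1/(n-j)$ for uniformly $(j+1)$-convex flows. These constants are attained by cylinders, but the bounds are not identities in general. The results of \cite{BLL} have been extended in other directions: see Brendle--Naff \cite{BN} for a local estimate, Lee--Naff--Zhu \cite{LNZ} for flows which are not assumed convex, and Sheng--Zhu \cite{SZ} for other speeds.

For entire flows we use the theorem of Bamler and Lai \cite{BaL} that such flows are rotationally symmetric. In the two-convex case this goes back to Brendle--Choi \cite{BC} and Angenent--Daskalopoulos--\v{S}e\v{s}um \cite{ADS2}. Symmetry alone does not determine the inscribed balls, as an oblate spheroid shows. For symmetric ovals with a one-dimensional axis, the rotational curvature was shown to dominate the curvature of the profile curve in \cite{ADS1}, and in that case this is equivalent to $\kb=\lambda_n$. We are not aware of an earlier result for axes of arbitrary dimension.

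For flows in slabs we use no classification theorem, except to identify the equality case. We do need reflection symmetry across the midplane. Bourni, Langford and Tinaglia \cite{BLT3} proved this for $n=2$ by Alexandrov reflection, and we include a reflection argument for all $n$.

The main new tool is Proposition \ref{prop:key}: for any affine function $y$, the quantity $y^2\kb-y\nu_y$ is a subsolution of the linearised flow. It is obtained by completing the square in Brendle's differential inequality for $\kb$.

\subsection{Outline}
Section \ref{sec:prelim} records the results that we quote, and Section \ref{sec:key} establishes the subsolution property. Entire flows are treated in Section \ref{sec:entire} and flows in slabs in Section \ref{sec:slab}. Theorem \ref{thm:main} and the corollaries are deduced in Section \ref{sec:sing}.

\section{Preliminaries}\label{sec:prelim}

We write $M_t=\partial\Omega_t$ and $\J\doteqdot\partial_t-\Delta-|A|^2$. Given an affine function $y$ on $\R^{n+1}$, let $\nu_y\doteqdot\ip{Dy}{\nu}$. Along the flow,
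\[
(\partial_t-\Delta)y=0,\quad \nabla\nu_y=A(\nabla y),\quad \J\nu_y=\J H=0,\quad \J\ip{p}{\nu}=-2H .
\]
Hence, for a smooth function $f$ of one variable,
\begin{equation}\label{eq:fy}
\J\big(f(y)\nu_y\big)=-2f'(y)A(\nabla y,\nabla y)-f''(y)\,\nu_y|\nabla y|^2 .
\end{equation}

The inscribed radius, when finite, is continuous under locally smooth convergence of domains and base points. Indeed, a tangent ball of smaller radius meets the boundary only at the base point, where its curvature exceeds $\lambda_n$, so it survives small perturbations.

We use the following results of \cite{BLL}, numbered as in the arXiv version.

\begin{proposition}[{\cite[Theorems 1.2, 1.3 and 4.6, Propositions 2.1 and 3.2]{BLL}}]\label{prop:BLL}
Convex ancient flows defined for $t\le0$ have the following properties.
\begin{enumerate}
\item\label{it:dich} If $H>0$, then either the flow is entire and $\kb\le H$, or it sweeps out a slab and $\kb/H$ is unbounded.
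\item\label{it:conv} The spacetime region $\{(p,t):p\in\overline\Omega_t\}$ is convex.
\item\label{it:ball} A sequence of flows such that $\Omega^i_0$ contains a fixed ball subconverges locally smoothly for $t\le0$.
\item\label{it:cpt} Consider a sequence of entire flows with $0\in M^i_0$. If $H^i(0,0)=1$, then it subconverges locally smoothly for $t\le0$. If $H^i(0,0)\to\infty$, then it subconverges locally smoothly for $t<0$ to a product $\Sigma\times\Omega_t^\perp$, where $\Sigma=\cap_{t<0}\,\Omega_t$ is an affine subspace and $\Omega^\perp_t$ is bounded.
\end{enumerate}
\end{proposition}

Item (\ref{it:cpt}) implies that $|\nabla H|\le C(n)H^2$ on entire flows. In the next statement, the existence and uniqueness of the blow-down are contained in \cite{Wa,HK1,CM}, and the symmetry is part of the classification of Bamler and Lai \cite{BaL}.

\begin{theorem}\label{thm:sym}
For every entire convex ancient flow there are an integer $m\in\{1,\dots,n\}$ and Euclidean coordinates $(x,w)\in\R^{n-m}\times\R^{m+1}$ such that $|t|^{-1/2}\Omega_t\to\{|w|<\sqrt{2m}\}$ locally smoothly as $t\to-\infty$, and every $\Omega_t$ is invariant under the action of $O(m+1)$ on $w$.
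\end{theorem}

\section{Centres of inscribed balls}\label{sec:key}

In this section $\{\partial\Omega_t\}$ is a convex flow with $H>0$. A smooth function \emph{touches} another function \emph{from above} at a point if it is at least as large in a backward parabolic neighbourhood, with equality at the point.

The following lemma is Brendle's inequality \cite{Br}, which refines that of Andrews \cite{An12}. We need it also at points where $\kb=\lambda_n$, so we give the proof. Its first part follows Andrews' form of the tensor maximum principle \cite{An07}.

\begin{lemma}\label{lem:brendle}
If $\phi$ touches $\kb$ from above at $(p,t)$ and $S\doteqdot\phi I-A$, then
\begin{equation}\label{eq:brendle}
\J\phi\le4\nabla_V\phi+2S(V,V)
\end{equation}
at $(p,t)$ for every tangent vector $V$. If $\phi$ touches $\lambda_n$ from above and $e_n$ is a corresponding unit eigenvector, then \eqref{eq:brendle} holds for all $V\perp e_n$.
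\end{lemma}

\begin{proof}
Suppose first that $\phi$ touches $\lambda_n$ from above. Then $S\ge0$ nearby and $Se_n=0$, so $\nabla\phi=\nabla A(e_n,e_n)$. Extend $e_n$ to a vector field $E$ with $\nabla_XE=-\ip{X}{e_n}V$ at the point. As $S(E,E)$ has a minimum there and $(\nabla_t-\Delta)A=|A|^2A$,
\[
0\ge(\partial_t-\Delta)\big(S(E,E)\big)=\J\phi+4\nabla_{e_n}S(e_n,V)-2S(V,V).
\]
By the Codazzi equation, $\nabla_{e_n}S(e_n,V)=\ip{V}{e_n}\nabla_{e_n}\phi-\nabla_V\phi$. This proves \eqref{eq:brendle} when $V\perp e_n$, and for all $V$ when $\nabla_{e_n}\phi=0$.

Now suppose that $\phi$ touches $\kb$ from above, so that
\[
Z(p,p',t)\doteqdot\tfrac12\phi(p,t)|p-p'|^2-\ip{p-p'}{\nu(p,t)}\ge0 .
\]
If $\kb=\lambda_n$ at $(p,t)$, let $p'$ move along the geodesic with initial velocity $e_n$. Then $Z=-\frac16\nabla_{e_n}A(e_n,e_n)s^3+O(s^4)$, so $\nabla_{e_n}\phi=0$ and the first part applies.

Otherwise $Z$ vanishes at some $p'\ne p$. Put $z\doteqdot p-p'$. The normal at $p'$ is $\nu'=\nu-\phi z$, which is the reflection of $\nu$ across $z^\perp$. Choose normal coordinates at $p$ along principal directions $e_i$, and at $p'$ along their reflections across $z^\perp$. The condition $\partial_iZ=0$ reads
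\[
\nabla\phi=-SU,\qquad U\doteqdot2z^\top/|z|^2 .
\]
Using this and $\ip z\nu=\frac12\phi|z|^2$, we compute
\begin{align*}
\partial_tZ&=\tfrac12|z|^2\partial_t\phi-\phi H\ip z\nu+H-H'-\ip z{\nabla H},\\
\textstyle\sum_i\partial_i^2Z&=\tfrac12|z|^2(\Delta\phi+|A|^2\phi)+2\ip z{\nabla\phi}+n\phi-\phi H\ip z\nu-H-\ip z{\nabla H},\\
\textstyle\sum_i\partial_i'^2Z&=n\phi-H',\qquad\quad\textstyle\sum_i\partial_i\partial_i'Z=H-n\phi\,.
\end{align*}
Therefore
\[
0\ge\partial_tZ-\sum_i(\partial_i+\partial_i')^2Z=\tfrac12|z|^2\big(\J\phi+2S(U,U)\big).
\]
Since $S(U-V,U-V)\ge0$, we have $-2S(U,U)\le4\nabla_V\phi+2S(V,V)$, and \eqref{eq:brendle} follows.
\end{proof}

\begin{proposition}\label{prop:key}
Let $y$ be any affine function on $\R^{n+1}$ and set
\[
g\doteqdot y^2\,\kb-y\,\nu_y\,.
\]
If $\chi$ touches $g$ from above at a point where $y\ne0$, then $\J\chi\le0$ there.
\end{proposition}

\begin{proof}
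The function $\phi\doteqdot y^{-2}(\chi+y\nu_y)$ touches $\kb$ from above. By \eqref{eq:fy},
\[
\J\chi=\J(y^2\phi)-\J(y\nu_y)=y^2\J\phi-4y\ip{\nabla y}{\nabla\phi}-2S(\nabla y,\nabla y).
\]
This is nonpositive by \eqref{eq:brendle} with $V=\nabla y/y$.
\end{proof}

Note that $g=\kb\,y(p)\,y(p-\nu/\kb)$. So $g$ is positive exactly when $p$ and the centre of its inscribed ball lie on the same side of $\{y=0\}$.

\section{Entire flows}\label{sec:entire}

Fix an entire convex ancient flow, with coordinates as in Theorem \ref{thm:sym}. We call $\{w=0\}$ the axis and write $\varrho\doteqdot|w|$. Translating along the axis, we may assume that $0\in\Omega_0$, so that
\[
\sigma\doteqdot\ip p\nu>0 .
\]
Off the axis, $\nu_w=qw$, where $q$ is the principal curvature in the $m$ directions of rotation. Thus $q\le\lambda_n\le\kb\le H$. The aim of this section is to show that $\kb=q$. We begin with two lemmas which locate the set where this could fail.

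\begin{lemma}\label{lem:rhoH}
The function $\varrho H$ is bounded.
\end{lemma}

\begin{proof}
Suppose that $\varrho_iH_i\to\infty$ at points $p_i=(x_i,w_i)\in M_{t_i}$. Let $R_i(r)$ be the radius of the ball $\overline\Omega_{t_i-r^2}\cap\{x=x_i\}$, and put $\Lambda\doteqdot2\sqrt n$. We have $R_i(r)\ge\varrho_i>0$, and $R_i(r)/r\to\sqrt{2m}<\Lambda$ as $r\to\infty$. So there is a least $r_i$ with $R_i(r_i)=\Lambda r_i$. Since $r_i\ge\varrho_i/\Lambda$, we have $r_iH_i\to\infty$.

Rescale by $r_i^{-1}$ about $(p_i,t_i)$. By Proposition \ref{prop:BLL}(\ref{it:cpt}), a subsequence converges to a product $\Sigma\times\Omega_t^\perp$. The rescaled points $(x_i,0)$ subconverge to a point $o\in\Sigma$, and the limit is $O(m+1)$-invariant about the axis through $o$. The radius of its section through $o$ equals $\Lambda$ at $t=-1$ and is at least $\Lambda\sqrt{-t}$ for $t\in(-1,0)$.

An invariant subspace either contains all $w$-directions or lies in the axis. The first alternative would make the section infinite, so $\Sigma$ lies in the axis. But $\Omega_t^\perp$ shrinks to a round point \cite{GH,Hu}, so the radius of the section is at most $(1+o(1))\sqrt{-2nt}$ as $t\to0$. This is a contradiction.
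\end{proof}

\begin{lemma}\label{lem:neck}
Let $(p_i,t_i)$ be points off the axis at which $\kb>q$. If $|t_i|+H_i^{-1}\to\infty$, then $H_i\sigma_i\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $H_i\sigma_i$ is bounded along a subsequence. Rescale by $H_i$ about $(p_i,t_i)$ and pass to a smooth limit. Let $\tilde\sigma\doteqdot H_i\sigma$, regarded as a function on the rescaled flow. For any $\Lambda>0$, the function $\tilde\sigma+2(t+\Lambda)H$ is a positive solution of $\J f=0$ for rescaled times $t\in[-\Lambda,0]$, and it is bounded at the base point. By the parabolic Harnack inequality, $\tilde\sigma$ is bounded uniformly in $i$ on compact subsets of $\{t<0\}$.

Fix a rescaled time $t<0$. The corresponding original times $t_i+tH_i^{-2}$ tend to $-\infty$. By Theorem \ref{thm:sym}, at those times the body contains a disc in the axis, centred at the origin, of radius $L_i\sqrt{-t}\,H_i^{-1}$ with $L_i\to\infty$. Convexity then gives $\tilde\sigma\ge L_i\sqrt{-t}\,|\nu_x|$. Hence $\nu_x\equiv0$ in the limit. By Lemma \ref{lem:rhoH} the axis stays at bounded distance, so the limit is a round cylinder about the axis.

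Write the rescaled body at time $0$ as $\{|w|^2<v(x)\}$. Then $v$ converges to a positive constant in $C^2_{\rm loc}$. Let $(c,0)$ be the point where the normal line at the base point meets the axis, and let $r$ be its distance from the base point. The function $v(x)+|x-c|^2$ has a critical point with value $r^2$ at the $x$-coordinate of the base point. For large $i$ it is convex on $\{|x-c|\le2r\}$, so it is at least $r^2$ there. This says that the ball $B_r(c,0)$ lies in the body. Thus $\kb=q$ at $(p_i,t_i)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:entire}
We have $\kb=\lambda_n$ everywhere, $\kb=q$ off the axis, and every inscribed ball is centred on the axis.
\end{proposition}

\begin{proof}
Set $G\doteqdot\varrho^2(\kb-q)$, extended by zero on the axis, so that $0\le G\le\varrho^2H$. It suffices to show that $G\equiv0$, since the assertions on the axis then follow by continuity. By Lemmas \ref{lem:rhoH} and \ref{lem:neck},
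\begin{equation}\label{eq:decay}
\frac{\varrho^2H}{\sigma}\le\frac{C}{H\sigma}\to0\quad\text{on }\{G>0\}\text{ as }|t|+H^{-1}\to\infty .
\end{equation}
Where $|t|+H^{-1}$ is bounded, $\varrho$ is bounded by Lemma \ref{lem:rhoH}. So we can choose $\Lambda>0$ such that
\begin{equation}\label{eq:Gamma}
\Gamma\doteqdot\sigma+\Lambda H\ge2\varrho^2H\quad\text{on }\{G>0\}.
\end{equation}
Note that $\J\Gamma=-2H$.

Suppose that $F\doteqdot\sup G/\Gamma$, which is finite by \eqref{eq:Gamma}, is positive. On the set $\mathcal K\doteqdot\{G/\Gamma\ge F/2\}$, the quantities $|t|$, $H^{-1}$ and $\varrho$ are bounded, by \eqref{eq:decay} and Lemma \ref{lem:rhoH}. Since $G/\Gamma\le\varrho^2/\Lambda$, the quantities $\varrho^{-1}$ and $H$ are bounded on $\mathcal K$ as well.

Let $\psi\doteqdot\log(1+|p|^2)$. For small $\ve>0$, the function $G/\Gamma-\ve\psi$ attains a maximum $F_\ve\ge F/2$ at a point of $\mathcal K$. Rotate so that $w=(\varrho,0,\dots,0)$ at this point, and let $y\doteqdot w_1$. Since $\nu_y=qy$, the function $g$ of Proposition \ref{prop:key} equals $(y^2/\varrho^2)G$. It is therefore touched from above by
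\[
\chi\doteqdot\frac{y^2}{\varrho^2}\,(F_\ve+\ve\psi)\,\Gamma\,.
\]
At the point in question, $y^2/\varrho^2=1-\varrho^{-2}\sum_{j\ge2}w_j^2$ has value $1$, vanishing first derivatives, and Laplacian $-2m/\varrho^2$. Proposition \ref{prop:key} thus gives
\[
0\ge\J\chi=(F_\ve+\ve\psi)\Big(\frac{2m\Gamma}{\varrho^2}-2H\Big)+\ve\Big(\Gamma(\partial_t-\Delta)\psi-2\ip{\nabla\Gamma}{\nabla\psi}\Big).
\]
By \eqref{eq:Gamma}, the first term is at least $F\Gamma/(2\varrho^2)\ge c\,\Gamma$. For the second, we have
\[
|(\partial_t-\Delta)\psi|\le C,\qquad|\nabla\Gamma|\le H|p|+C\Lambda H^2,\qquad|\nabla\psi|\le\frac{2|p|}{1+|p|^2}\,.
\]
As $H$ is bounded above and $\Gamma\ge\Lambda H$ is bounded below on $\mathcal K$, the second term is at least $-C\ve\Gamma$. The constants $c,C>0$ do not depend on $\ve$, so we reach a contradiction when $\ve$ is small.
\end{proof}

\section{Flows in slab regions}\label{sec:slab}

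Throughout this section the flow has $H>0$ and sweeps out $\{|y|<\pi/2\}$. Let $D_t\subset\R^n$ be the projection of $\Omega_t$. It is not all of $\R^n$, for otherwise $\Omega_t$ would be a slab. For a unit vector $e\in\R^n$, let $h(e,t)\doteqdot\sup_{x\in D_t}\ip xe$.

\subsection{Compactness}
We first show that the flow cannot lose any of its width under translations in spacetime.

\begin{lemma}\label{lem:grim}
If any convex flow satisfies $\Omega_{t-s}\subset\{|y|\le b\}$, and $0<\omega b<\pi/2$, then
\begin{equation}\label{eq:grim}
h(e,t)\le h(e,t-s)-\omega s+\omega^{-1}|\log\cos\omega b|\,.
\end{equation}
For the flow under consideration, $D_t+B_s\subset D_{t-s}$ for all $s>0$.
\end{lemma}

\begin{proof}
We compare with a Grim hyperplane. We may assume that the earlier time is $0$ and that $h(e,0)=0$. The function
\[
f\doteqdot \mathrm{e}^{\omega\ip xe+\omega^2t}\cos\omega b-\cos\omega y
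\]
is initially nonpositive and is bounded above on bounded time intervals. Since $\ip{\nu_x}e^2\le1-\nu_y^2$, it satisfies $(\partial_t-\Delta)f\le\omega^2\ip{\nu_x}e^2f$. The maximum principle, applied to $\mathrm{e}^{-\omega^2t}f-\ve(|p|^2+(2n+1)t)$, shows that $f\le0$. This gives \eqref{eq:grim}.

By Proposition \ref{prop:BLL}(\ref{it:conv}), $h(e,\cdot)$ is concave, and it is either finite for all $t<0$ or infinite for all $t<0$. In the finite case, $s^{-1}(h(e,t-s)-h(e,t))$ is nonincreasing in $s$. By \eqref{eq:grim}, its limit as $s\to\infty$ is at least $\omega$ for every $\omega<1$. So $h(e,t-s)\ge h(e,t)+s$ in both cases.
\end{proof}

\begin{lemma}\label{lem:thick}
If $B_\delta(x)\subset D_t$ and $\delta\ge1$, then $(x,y)\in\Omega_t$ whenever $|y|<\frac\pi2-C(n)\delta^{-1/3}$.
\end{lemma}

\begin{proof}
Write the upper boundary of $\Omega_t$ as $y=\frac\pi2-v(x,t)$. The function $v$ is convex in $x$ and takes values in $[0,\pi]$. By convexity and the equation for graphical flow, $v_t\le\Delta v$. By Lemma \ref{lem:grim}, $v(\cdot,t-s)$ is defined on $B_{\delta+s}(x)$. Let $\eta$ be a smooth radial probability density supported in $B_1$, and set
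\[
\bar v(s)\doteqdot\int v(x+\rho z,t-s)\,\eta(z)\,dz,\qquad\rho\doteqdot(\delta+s)^{2/3}.
\]
Radial averages of a convex function increase with the radius, so
\[
\bar v'(s)\ge-\int\Delta v(x+\rho z,t-s)\,\eta(z)\,dz\ge-C\rho^{-2}.
\]
Convexity also gives $\bar v(s)\le v(x,t-s)+\pi\rho/(\delta+s)$, which tends to zero as $s\to\infty$. Hence
\[
v(x,t)\le\bar v(0)\le C\int_0^\infty\rho^{-2}\,ds\le C\delta^{-1/3}.
\]
The lower boundary is treated in the same way.
\end{proof}

Given points $p_i=(x_i,y_i)\in\overline\Omega_{t_i}$, consider the translated flows $\Omega_{t_i+t}-(x_i,0)$. By the two lemmas, they fill out the slab as $t\to-\infty$, uniformly in $i$. Pass to a subsequence along which $y_i$ converges. By spacetime convexity, for each $t<0$ the translated bodies then contain a fixed ball. So a further subsequence converges smoothly for $t<0$ to a convex ancient flow which sweeps out the same slab. We call it a \emph{limit at $(p_i,t_i)$}. By the strong maximum principle, either it is the stationary slab, or it has $H>0$ and does not meet $\{|y|=\pi/2\}$.

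\begin{lemma}\label{lem:reflect}
Each $\Omega_t$ is symmetric under $y\mapsto-y$.
\end{lemma}

\begin{proof}
Fix $c\in(0,\pi/2)$, and let $*$ denote reflection across $\{y=c\}$. Let $s\ge0$ be the least number such that
\begin{equation}\label{eq:reflect}
\overline\Omega_t\cap\{y\ge c\}\subset\overline\Omega{}^{\,*}_{t-s}\quad\text{for all }t\le0 .
\end{equation}
It is finite by Lemmas \ref{lem:grim} and \ref{lem:thick}. We claim that $s=0$. Letting $c\to0$, and repeating the argument with $-y$ in place of $y$, then proves the lemma.

If $s>0$, there are points $p_i\in\overline\Omega_{t_i}\cap\{y\ge c\}$ with $p_i^*\in M_{t_i-s_i}$ and $s_i\to s$. Replace the flow by a limit at $(p_i,t_i)$. It satisfies \eqref{eq:reflect} for $t<0$, and there is a point $p\in\cap_{t<0}\,\overline\Omega_t$ with $p^*\in M_{-s}$. Since $p^*$ lies in the open slab, the limit has $H>0$. It follows that $p\neq p^*$, so $y(p)>c$.

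The hypersurfaces $M_t$ and $M^*_{t-s}$ cannot touch in $\{y>c\}$ at a time $t<0$. If they did, they would coincide, by the strong maximum principle and analyticity. Then $\Omega_t^*=\Omega_{t-s}\supset\Omega_t$, which forces $\Omega_t=\Omega_t^*=\Omega_{t-s}$ and contradicts $H>0$.

The flow $M^*_{t-s}$ is smooth near $(p,0)$. Write it there as a graph over a small cylinder $B_\rho\times[-\rho^2,0]$, with $\overline\Omega_t$ strictly below it for $t<0$. Lower the graph at time $-\rho^2$ by a small compactly supported bump, and evolve it with the same lateral boundary values. By comparison, $\Omega_t$ stays below the new graph. By the strong maximum principle, the new graph passes strictly below $p$ at time $0$. This contradicts $p\in\cap_{t<0}\,\overline\Omega_t$.
\end{proof}

Thus $\Omega_t=\{|y|<u(x,t)\}$, and $\nu_y>0$ where $y>0$. The next lemma is a version of Korevaar's gradient estimate \cite{Ko}.

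\begin{lemma}\label{lem:korevaar}
There is a constant $c_n>0$ such that $\nu_y\ge c_ny$ where $y\ge0$. Consequently, if $p_i\in M_{t_i}$ and $\inf_iy_i>0$, then the convergence to a limit at $(p_i,t_i)$ is smooth up to and including $t=0$.
\end{lemma}

\begin{proof}
Fix $(x_0,t_0)$. On the compact part of the flow where $t\le t_0$ and
\[
\zeta\doteqdot y-\tfrac1{100}\big(|x-x_0|^2+t_0-t\big)\ge0,
\]
consider $f\doteqdot\frac12\mathrm{e}^{-2n}(\mathrm{e}^{n\zeta}-1)<\frac12$. Where $\nu_y\le\frac12$ we have $|\nabla\zeta|\ge\frac12$. Since $(\partial_t-\Delta)\zeta\le\frac{2n+1}{100}<\frac n4$, it follows that $(\partial_t-\Delta)f<0$ at such points. As $(\partial_t-\Delta)\nu_y\ge0$, the difference $\nu_y-f$ has no negative minimum. Evaluating at $(x_0,t_0)$ gives the estimate.

The estimate implies that $|Du^2|\le2/c_n$. So $\Omega_{t_i}$ contains a ball of fixed radius about $(x_i,0)$, and Proposition \ref{prop:BLL}(\ref{it:ball}) applies.
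\end{proof}

\subsection{The inscribed balls}

\begin{proposition}\label{prop:centres}
Where $y\neq0$ we have $\kb=\nu_y/y>\lambda_n$. Where $y=0$ we have $\kb=\lambda_n$.
\end{proposition}

\begin{proof}
Fix $c\in(0,\pi/2)$, and set $g\doteqdot(y-c)^2\kb-(y-c)\nu_y$ on $\{y>c\}$. Suppose that $F\doteqdot\sup g/H\in(0,\infty]$, and take a limit at a maximising sequence. By Lemma \ref{lem:korevaar}, the convergence is smooth up to $t=0$. On the upper face of the stationary slab we have $\kb=2/\pi$ and $\nu_y=1$, so $g<0$. Hence the limit is not the stationary slab, and it has $H>0$.

It follows that $F<\infty$, and that on the limit $g-FH\le0$ in $\{y>c\}$, with equality at some point of $M_0\cap\{y>c\}$. By Proposition \ref{prop:key}, $g-FH$ is a viscosity subsolution of $\J f=0$. The strong maximum principle shows that it vanishes on the connected set $M_0\cap\{y>c\}$. This is impossible, since $g=0$ and $H>0$ on the boundary of that set, which is nonempty. Thus $g\le0$, and letting $c\to0$ gives $\kb\le\nu_y/y$ for $y>0$.

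The reverse inequality follows by taking $p'=(x,-y)$ in the definition of $\kb$. The case $y<0$ follows by symmetry. Letting $y\to0$, we find $\kb=A(e_{n+1},e_{n+1})\le\lambda_n$ on $\{y=0\}$, so $\kb=\lambda_n$ there.

It remains to show that $q\doteqdot\nu_y/y$ is strictly larger than $\lambda_n$ on $\{y>0\}$. Put $\ell\doteqdot\nabla y/y$. By \eqref{eq:fy},
\[
\nabla q=-(qI-A)\ell,\qquad\J q=-2(qI-A)(\ell,\ell).
\]
Let $\chi$ touch $q-\lambda_n\ge0$ from below. Then $\phi\doteqdot q-\chi$ touches $\lambda_n$ from above. Applying \eqref{eq:brendle} with $V\doteqdot\ell-\ip\ell{e_n}e_n$ gives
\[
\J\chi\ge4\nabla_V\chi+4\chi|V|^2-2\chi|\ell|^2\ge-\frac4y|\nabla\chi|-\frac2{y^2}\chi\,.
\]
By the strong maximum principle, if $q-\lambda_n$ vanishes at one point of $\{y>0\}$, then it vanishes on $\{y>0\}$ at all earlier times. But $q\to2/\pi$ and $\lambda_n\to0$ as $t\to-\infty$ with $x$ fixed.
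\end{proof}

\subsection{A sharp substitute for noncollapsing}
To compare $\nu_y$ with $H$ we need control near the midplane, where limits may become singular at time $0$.

\begin{lemma}\label{lem:midplane}
The ratio $\nu_y/H$ tends to zero uniformly as $y\to0$.
\end{lemma}

\begin{proof}
Suppose that $y_i\downarrow0$, while $\xi_i\doteqdot(\nu/H)(p_i,t_i)$ has last component at least $\kappa>0$. By spacetime convexity,
\[
\ip{\xi_i}{p-p_i}+t-t_i\le0\quad\text{whenever }p\in\overline\Omega_t .
\]
By Lemmas \ref{lem:grim} and \ref{lem:thick}, $B_1(p_i)\subset\Omega_{t_i-s_0}$ for some fixed $s_0$, so $|\xi_i|\le s_0$. Take a limit at $(p_i,t_i)$. The limiting spacetime region contains the origin and is symmetric in $y$. So for some $\xi\in\R^n$ it lies in
\begin{equation}\label{eq:wedge}
\{\ip\xi x+\kappa|y|+t\le0\}.
\end{equation}

If $\xi=0$, apply \eqref{eq:grim} to the limit on $[-2s,-s]$, with $b=2s/\kappa$ and $\omega=1/b$. This gives $h(e,-2s)\ge h(e,-s)+\kappa/2-Cs$. Since $h\ge0$, summing over dyadic values of $s$ shows that $h(e,t)=\infty$ for all $e$ and all $t<0$. So the limit is the stationary slab, which contradicts \eqref{eq:wedge}.

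If $\xi\ne0$, set $f\doteqdot t+\ip\xi x+y^2-|x|^4-t^2$. By \eqref{eq:wedge}, the restriction of $f$ to the limiting region has a strict local maximum at the origin. Hence its restrictions to the translated regions, with $t\le0$, have local maxima at points which tend to the origin. There $Df\to(\xi,0)\neq0$, so these points lie on the hypersurfaces and $\nu_y\to0$. But then
\[
0\le(\partial_t-\Delta)f=1-2|\nabla y|^2+o(1)=-1+o(1),
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slab}]
In view of Proposition \ref{prop:centres}, it remains to prove that $\nu_y\cot y\le H$ for $y>0$, and to characterise equality. For $c\in[0,\pi/2)$, set $\psi_c\doteqdot\nu_y\cot(y+c)$ on $\{0<y<\frac\pi2-c\}$. By \eqref{eq:fy},
\begin{equation}\label{eq:psi}
\J\psi_c=\frac{2}{\sin^2(y+c)}\Big(A(\nabla y,\nabla y)-\psi_c|\nabla y|^2\Big).
\end{equation}

Let $c>0$, and suppose that $F\doteqdot\sup\psi_c/H>1$. By Lemma \ref{lem:midplane}, $y$ is bounded away from zero along a maximising sequence. By Lemma \ref{lem:korevaar}, the supremum is finite and is attained at a point with $0<y<\frac\pi2-c$ on a limit with $H>0$. Near that point $\psi_c>H\ge\lambda_n$, so \eqref{eq:psi} gives $\J(\psi_c-FH)\le0$, with equality only where $\nabla y=0$. By the strong maximum principle, $\psi_c=FH$ nearby. Thus $\nabla y$ vanishes on an open set, which contradicts $H>0$. Hence $\psi_c\le H$, and letting $c\to0$ gives $\psi_0\le H$.

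By \eqref{eq:psi}, the nonnegative function $f\doteqdot H-\psi_0$ satisfies
\[
\J f+\frac{2|\nabla y|^2}{\sin^2y}\,f=\frac{2}{\sin^2y}\Big(H|\nabla y|^2-A(\nabla y,\nabla y)\Big)\ge0 .
\]
If $f$ vanishes at a point, then both sides vanish on $\{y>0\}$ at all earlier times. So $A$ has rank one on an open set, and the flow splits off $\R^{n-1}$. By the classification of convex ancient curves \cite{BLT2}, the remaining factor is the Grim Reaper or the Angenent oval.

Conversely, up to translations these two solutions are given by $t=\log\cos y-x_1$ and $t=\log\cos y-\log\cosh x_1$. The gradient of the arrival time is $-\nu/H$, so $\nu_y/H=\tan y$ on both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entire}]
Proposition \ref{prop:entire} shows that (1) implies (2) and the final assertion. Clearly (2) implies (3). If the flow is not entire, then by Proposition \ref{prop:BLL}(\ref{it:dich}) and Theorem \ref{thm:slab} we have $\kb=\lambda_n$ only on the midplane. The midplane meets each timeslice transversally, so (3) fails.
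\end{proof}

\section{Pinching and singularity formation}\label{sec:sing}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Uniform $(n-1)$-convexity gives $\lambda_{n-1}\ge\beta H/(n-1)$, and hence \eqref{eq:pinching}. By Theorem \ref{thm:entire}, it suffices to show that \eqref{eq:pinching} fails for a flow which sweeps out a slab. The condition is invariant under rescaling, so we may take the slab to be $\{|y|<\pi/2\}$ and assume that $0\in D_0$.

By Lemma \ref{lem:reflect}, $M_t$ meets $\{y=0\}$ orthogonally along $\partial D_t$. Thus $\partial D_t$ moves with normal speed $H$, and its $n-1$ principal curvatures are principal curvatures of $M_t$. By Lemma \ref{lem:grim}, $H\ge1$ on $\partial D_t$ and $B_{|t|}\subset D_t$. At a point of $\partial D_t$ nearest to the origin we therefore have
\begin{equation}\label{eq:rate}
\lambda_{n-1}\le|t|^{-1}\le|t|^{-1}H .\qedhere
\end{equation}
\end{proof}

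The bound \eqref{eq:rate} is asymptotically sharp: by \cite{BLT1}, the ancient pancake satisfies $|t|\lambda_{n-1}/H\to1$ at every point of $\partial D_t$.

\begin{proof}[Proof of Corollary \ref{cor:width}]
If $W=\infty$, then $\kb=\lambda_n\le H$. Otherwise we may assume that $W=\pi$. By Theorem \ref{thm:slab}, $\kb\le H$ where $y=0$, while for $0<y<\pi/2$,
\[
\kb-H\le\nu_y\Big(\frac1y-\cot y\Big)\le\frac2\pi\,.
\]
As $t\to-\infty$ with $x$ fixed, $\kb\to2/\pi$ and $H\to0$, so the constant is optimal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:singularities}]
Suppose that $\kb>(1+\ve)\lambda_n$ along a sequence of points with $H\to\infty$. The flow is noncollapsed \cite{An12}. By the convexity estimate and the global convergence theorem of Haslhofer and Kleiner \cite{HK1}, the domains rescaled by $H$ about these points subconverge smoothly to a noncollapsed convex ancient flow. The limit is entire by Proposition \ref{prop:BLL}(\ref{it:dich}), so it satisfies $\kb=\lambda_n$ by Theorem \ref{thm:entire}. This contradicts the continuity of the inscribed radius.
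\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:immersed}]
By \cite[Corollary 1.5]{BLL}, such a limit is convex and satisfies $\kb\le H$. It is therefore entire, and Theorem \ref{thm:entire} applies.
\end{proof}

\end{document}
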